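\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\coMA}{\mathsf{coMA}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
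\newcommand{\SBP}{\mathsf{SBP}}
\newcommand{\coSBP}{\mathsf{coSBP}}
\newcommand{\Irr}{\mathsf{SparseIrred}_{\Z}}
\newcommand{\NRIrr}{\mathsf{NonrecIrred}_{\Z}}

\begin{document}
\title{Irreducibility Testing of Sparse Polynomials over Integers is in coAM,
and Their Non-cyclotomic Common Factors are Detected in BPP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cao, Gao, Huang and Nie recently placed irreducibility of sparse polynomials
in $\Z[X]$ between $\coNP$-hardness and $\PP$. In this paper, both bounds are
sharpened. The problem is $\coNP$-hard already for non-reciprocal polynomials
with coefficients in $\{0,1\}$. For arbitrary inputs it lies in
$\coSBP\subseteq\coAM\cap\PP$; this uses the same zero-free half-plane for
Dedekind zeta functions as the $\PP$ bound. For non-reciprocal polynomials with
unary coefficients we prove more, with no use of zeta functions: irreducibility
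is the intersection of a $\coNP$ language and a $\BPP$ language. The main new
tool is a randomized algorithm that decides whether sparse polynomials have a
common nonzero root that is not a root of unity. Its running time is polynomial
jointly in the number of terms, the length of the coefficients and the
logarithm of the degree.
\end{abstract}

\section{Introduction}

A dense polynomial over $\Q$ can be factored in deterministic polynomial time
\cite{LLL}. A sparse polynomial, whose exponents are written in binary, is much
harder to handle. Plaisted \cite{Plaisted} showed that detecting a common root
is $\NP$-hard, and Karpinski and Shparlinski \cite{KS} proved the same for
detecting a repeated root. These reductions encode truth assignments by roots
of unity. We call an algebraic number \emph{non-torsion} if it is neither zero
nor a root of unity. It is natural to ask whether non-torsion roots cause any
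further difficulty. Their minimal polynomials can still be too long to write
down.

\begin{example}
For $n\ge2$ we have $2X^n-X-1=(X-1)h$ with $h=2X^{n-1}+\cdots+2X+1$.
The reversal of $h$ is an Eisenstein polynomial at $2$. So $h$ is irreducible,
and its roots are non-torsion because it is not monic. The input has
$O(\log n)$ bits, while $h$ has $n$ terms.
\end{example}

The known algorithms restrict either the factor or the input. Lenstra
\cite{Lenstra} finds the factors of degree at most $d$ in time polynomial in
$d$ and the input size. Filaseta, Granville and Schinzel \cite{FGS} test
irreducibility of non-reciprocal polynomials, and compute the gcd of two
polynomials one of which has no cyclotomic factor, in time quasi-linear in the
logarithm of the degree. Their bounds are for a \emph{fixed} number of terms
and a \emph{fixed} height. The same restriction applies to the extension by
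Amoroso, Leroux and Sombra \cite{ALS}.

For $f=\sum_i a_iX^{e_i}\ne0$, let $\tc(f)$ be the number of terms, and put
\[
 \norm f_1=\sum_i|a_i|,\qquad \wt(f)=\sum_i a_i^2,\qquad
 f^*=X^{\deg f}f(1/X).
\]
We call $f$ \emph{reciprocal} if $f^*=\pm f$. Two problems are studied below.

\begin{quote}
\noindent\textbf{Problem $\Irr$.}
\emph{The input lists the pairs $(e_i,a_i)$ in binary. Is $f$ irreducible in
$\Z[X]$?}

\medskip
\noindent\textbf{Problem $\NRIrr$.}
\emph{The input lists the $e_i$ in binary and the $a_i$ in unary. Is $f$
non-reciprocal and irreducible in $\Z[X]$?}
\end{quote}

Cao, Gao, Huang and Nie \cite{CGHN} proved that $\Irr$ is $\coNP$-hard and
belongs to $\PP$. To our knowledge these are the best previous bounds. Their
upper bound rests on the zero-free half-plane of Cureton--Thorner \cite{CT} and
the prime-ideal estimate of Frei--Sofos--Widmer \cite{FSW}.

\subsection{Main Result}

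The following statement collects Theorems \ref{thm:hard}, \ref{thm:MA} and
\ref{thm:SBP}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] $\Irr$ and $\NRIrr$ are $\coNP$-hard under deterministic
polynomial-time many-one reductions, even on non-reciprocal polynomials with
coefficients in $\{0,1\}$.
\item[(b)] $\NRIrr$ is the intersection of a language in $\coNP$ and a language
in $\BPP$. In particular, $\NRIrr\in\coMA$.
\item[(c)] $\Irr\in\coSBP\subseteq\coAM\cap\PP$. In particular, $\Irr$ lies in
the second level $\Sigma_2^{\mathsf P}$ of the polynomial hierarchy.
\end{enumerate}
\end{theorem}

Part (b) rests on the next result (Theorem \ref{thm:BPP}). It has no
restriction on the coefficients, on the number of terms, or on reciprocity.

\begin{theorem}\label{thm:tool}
The existence of a common non-torsion root of given sparse polynomials
$f_1,\ldots,f_k\in\Z[X]$ can be decided in $\BPP$.
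\end{theorem}

Thus roots of unity are the only source of hardness in Plaisted's common root
problem, and that problem lies in $\MA$ (Corollary \ref{cor:gcd}).

Only part (c) of Theorem \ref{thm:main} depends on \cite{CT,FSW}. It is a short
deduction from an estimate in \cite{CGHN}. Most of the new work is in
Theorem \ref{thm:tool}.

\begin{remark}\label{rem:classes}
A language is in $\SBP$ if there are a $\#\mathsf P$ function $F$, a
polynomial-time function $G$ and a constant $c>0$ such that $F>(1+c)G$ on
members and $F<(1-c)G$ on non-members. One has
$\NP\cup\BPP\subseteq\MA\subseteq\SBP\subseteq\AM\cap\PP$ \cite{BGM}.
By (c) and \cite{BHZ}, $\Irr$ is not $\NP$-hard under many-one reductions, and
so is not $\PP$-complete, unless the polynomial hierarchy collapses.

The bounds are tight up to derandomization. If $\BPP\subseteq\NP$, then
$\NRIrr$ is $\coNP$-complete. If $\AM=\NP$, which follows from circuit lower
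bounds \cite{MV}, then so is $\Irr$. We do not prove membership in $\coNP$
without such hypotheses.
\end{remark}

\subsection{Classical Tools}

Let $M(h)$ be the Mahler measure. It is multiplicative, and
$1\le M(h)=M(h^*)\le\norm h_1$ for nonzero $h\in\Z[X]$. If $\alpha$ has minimal
polynomial $h\in\Z[X]$ of degree $d$, its Weil height is
$\hgt(\alpha)=d^{-1}\log M(h)$, and $\hgt(\alpha^p)=p\hgt(\alpha)$. Voutier's
form \cite{Voutier} of Dobrowolski's theorem states that
$\log M(h)>2/(\log3d)^3$ for non-torsion $\alpha$ of degree $d\ge2$. For $d=1$
we have $M(h)\ge2$. So every non-torsion $\alpha$ satisfies
\begin{equation}\label{eq:voutier}
 d\,\hgt(\alpha)=\log M(h)\ge\frac1{2(\log 3d)^3}.
\end{equation}
The next two lemmas are known, and we include their short proofs.

\begin{lemma}[Gap lemma \cite{Lenstra}]\label{lem:gap}
Let $f=f_0+f_1\in\Z[X]$, where the exponents of $f_0$ are at most $a$ and those
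of $f_1$ are at least $b>a$. If $\alpha$ is a non-torsion root of $f$ and
$(b-a)\hgt(\alpha)>\log\norm f_1$, then $f_0(\alpha)=f_1(\alpha)=0$.
\end{lemma}
\begin{proof}
Suppose $\beta=f_0(\alpha)=-f_1(\alpha)\ne0$. For a place $v$ of $\Q(\alpha)$,
let $C_v=\norm f_1$ if $v$ is archimedean and $C_v=1$ otherwise. Using $f_0$
when $|\alpha|_v\ge1$ and $f_1$ when $|\alpha|_v<1$, we get
$|\beta|_v\le C_v|\alpha|_v^b\max(1,|\alpha|_v)^{a-b}$. The product formula
gives $0\le\log\norm f_1-(b-a)\hgt(\alpha)$, a contradiction.
\end{proof}

\begin{lemma}[Ljunggren's criterion \cite{Ljunggren,Filaseta}]\label{lem:lj}
Let $f\in\Z[X]$ be primitive and non-reciprocal with $f(0)\ne0$. Every
$K\in\Z[X]$ with $KK^*=ff^*$ satisfies $K(0)\ne0$, $\deg K=\deg f$ and
$\wt(K)=\wt(f)$. Moreover, $f$ is reducible if and only if
\begin{enumerate}
\item[(i)] $f$ and $f^*$ have a common complex root, or
\item[(ii)] $KK^*=ff^*$ for some $K\in\Z[X]\setminus\{\pm f,\pm f^*\}$.
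\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion, compare constant terms, degrees and middle
coefficients. If $f$ is irreducible, so is $f^*$. Then (i) would force
$f^*=\pm f$, and unique factorization excludes (ii). Conversely, let $f=UV$
with $U,V$ nonconstant, and suppose (i) fails. Neither factor is reciprocal,
since a reciprocal factor of $f$ divides $f^*$. Hence $K=UV^*$ satisfies (ii).
\end{proof}

\section{Irreducibility Test of Sparse $0,1$-Polynomials is CoNP-hard}

This section establishes the lower bound.

\begin{theorem}\label{thm:hard}
From a 3-CNF formula $\Phi$ one can compute, in deterministic polynomial time,
a non-reciprocal sparse polynomial $f$ with coefficients in $\{0,1\}$ that is
irreducible if and only if $\Phi$ is unsatisfiable.
\end{theorem}

We first encode $\Phi$ by a polynomial $G$ with nonnegative coefficients. We
then move its terms far apart, treating a coefficient $c$ as $c$ separate
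terms. Mann's theorem shows that this creates no new cyclotomic factor, and
Ljunggren's criterion rules out all other factorizations. Irreducibility
arguments of this kind for lacunary $0,1$-polynomials appear in
\cite{Filaseta,FK}.

\subsection{An encoding with nonnegative coefficients}

We use Plaisted's encoding in the form given in
\cite[Sections 2.1 and 2.3]{CGHN}. From a nonempty 3-CNF formula $\Phi$ one
computes in polynomial time an odd integer $N$ and a nonzero sparse
$A\in\Z[X]$, with $\norm A_1$ polynomially bounded, such that $\Phi$ is
satisfiable exactly when $A$ vanishes at an $N$-th root of unity.

\begin{lemma}\label{lem:G}
One can compute in polynomial time a list $0=r_1\le\cdots\le r_{t-1}<r_t$,
with $t\ge3$, such that $G=\sum_iX^{r_i}$ has the following properties. If
$\Phi$ is satisfiable, then $G$ vanishes at a $2N$-th root of unity. Otherwise
$G$ vanishes at no root of unity.
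\end{lemma}
\begin{proof}
Write $A=A_+-A_-$, separating positive and negative coefficients. With
$W=\norm A_1+2$, put
\[
 G=A_+(X^2)+X^NA_-(X^2)+(1+X^N)(W+X^{2\deg A+1}).
\]
This polynomial is monic, its coefficients are nonnegative, $G(0)>0$, and
$t=G(1)$ is polynomially bounded. List its exponents with multiplicity.

If $\zeta^N=-1$, then $G(\zeta)=A(\zeta^2)$. Since $N$ is odd, these $\zeta^2$
run over all $N$-th roots of unity. This proves the first property. For the
second we use a norm argument as in \cite{CGHN}. Let $G(\zeta)=0$ for a root of
unity $\zeta$. Every conjugate $\xi$ of $\zeta$ satisfies
$(W-1)|1+\xi^N|\le W-2$. So all conjugates of the algebraic integer $1+\zeta^N$
have modulus less than $1$, and $\zeta^N=-1$. Hence $A(\zeta^2)=0$ and $\Phi$
is satisfiable.
\end{proof}

\subsection{Separating the terms}

Put $\Lambda=8r_t$, $k_i=\Lambda^{i-1}-1$ and $P_i=(r_i,k_i)\in\Z^2$.

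\begin{lemma}\label{lem:points}
Let $\{i,j\}$ and $\{a,b\}$ be distinct two-element subsets of
$\{1,\ldots,t\}$. Then $\det(P_i-P_j,P_a-P_b)\ne0$, unless $r_i=r_j$ and
$r_a=r_b$.
\end{lemma}
\begin{proof}
Let $\mathbf b_1,\ldots,\mathbf b_t$ be the standard basis of $\Z^t$. The
determinant equals $\sum_lc_l\Lambda^{l-1}$, where
\[
 (c_l)_l=(r_i-r_j)(\mathbf b_a-\mathbf b_b)-(r_a-r_b)(\mathbf b_i-\mathbf b_j).
\]
Since $|c_l|\le2r_t<\Lambda$, it vanishes only if all $c_l$ vanish. The vectors
$\mathbf b_a-\mathbf b_b$ and $\mathbf b_i-\mathbf b_j$ are linearly
independent, and the claim follows.
\end{proof}

Let $\Delta$ be the product of the absolute values of the nonzero determinants
in Lemma \ref{lem:points}. Define
\begin{equation}\label{eq:f}
 d_0=2r_tk_t,\qquad T=2N\cdot t!\,\Delta\cdot54\,t\,d_0^4,\qquad
 e_i=r_i+Tk_i,\qquad f=\sum_{i=1}^tX^{e_i}.
\end{equation}
All these integers are computable in polynomial time. From
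$k_{i+1}\ge8k_i+7$ and $r_i\le T$ we obtain
\begin{equation}\label{eq:growth}
 e_1=0,\qquad e_2\ge T,\qquad e_{i+1}\ge7e_i.
\end{equation}
So $f$ has coefficients in $\{0,1\}$. It is non-reciprocal because
$e_t-e_{t-1}>e_2$.

\begin{lemma}\label{lem:torsion}
If $f(\zeta)=0$ for a root of unity $\zeta$, then $G(\zeta)=0$.
\end{lemma}
\begin{proof}
Partition $\sum_i\zeta^{e_i}$ into minimal vanishing subsums. Each has at least
two terms. By Mann's theorem \cite{Mann}, the ratio of two terms of a minimal
vanishing sum of $q$ roots of unity has order dividing the product of the
primes up to $q$. Choose $j\ne t$ in the same subsum as $t$. Since $t\ge3$,
some other pair $\{a,b\}$ also lies in one subsum. The order of $\zeta$ divides
$t!(e_t-e_j)$ and $t!(e_a-e_b)$. Hence it divides $t!$ times
\[
 (k_a-k_b)(e_t-e_j)-(k_t-k_j)(e_a-e_b)=\det(P_t-P_j,P_a-P_b).
\]
This determinant is nonzero because $r_t\ne r_j$. Thus $\zeta^T=1$ and
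$G(\zeta)=f(\zeta)=0$.
\end{proof}

\begin{lemma}\label{lem:recip}
The polynomials $f$ and $f^*$ have no common non-torsion root.
\end{lemma}
\begin{proof}
Put $F=\sum_iX^{r_i}Y^{k_i}$ and $\widetilde F=X^{r_t}Y^{k_t}F(1/X,1/Y)$. Then
$f=F(X,X^T)$ and $f^*=\widetilde F(X,X^T)$. Let $H$ be the gcd of $F$ and
$\widetilde F$ in $\Q[X^{\pm1},Y^{\pm1}]$. Inverting both variables preserves
$H$ up to a unit, so the Newton polygon of $H$ is centrally symmetric. It is
also a Minkowski summand of the Newton polygon of $F$, which is two-dimensional
by Lemma \ref{lem:points}. If $H$ were not a unit, the polygon of $F$ would
therefore have two distinct parallel edges. By Lemma \ref{lem:points} both
would be vertical. This is impossible, since the rightmost face is the single
point $P_t$.

As $F(0,0)=1$, it follows that $F$ and $\widetilde F$ are coprime in $\Q[X,Y]$.
Their resultant in $Y$ is nonzero and has degree at most $d_0$. A common
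non-torsion root $\alpha$ of $f$ and $f^*$ is a root of this resultant. By
\eqref{eq:voutier}, $\hgt(\alpha)\ge1/(54d_0^4)$, so
$e_2\hgt(\alpha)\ge t>\log\norm f_1$. Lemma \ref{lem:gap} with $f_0=1$ gives a
contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
If $K\in\Z[X]$ and $KK^*=ff^*$, then $K\in\{\pm f,\pm f^*\}$.
\end{lemma}
\begin{proof}
We have $t=|K(1)|\le\norm K_1\le\wt(K)=t$. After a change of sign, $K$ is
therefore a $0,1$-polynomial with $t$ terms. Its support $E$ has minimum $0$
and maximum $n=e_t$, and every difference of two elements of $E$ is a
difference of two of the $e_i$. Let $I=\{e_2,\ldots,e_{t-1}\}\subset(0,n/7]$.
The only such differences in $[n/2,n)$ are the numbers $n-y$ with $y\in I$.

If $x\in E\setminus\{0,n\}$, then $x$ or $n-x$ lies in $[n/2,n)$, so
$x\in I\cup(n-I)$. Suppose $E$ contains $x$ and $n-y$ with $x,y\in I$. Then
$n-x-y\in[n/2,n)$ is a difference, so $x+y\in I$. This contradicts
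\eqref{eq:growth}. Thus $E\setminus\{0,n\}$ is contained in $I$ or in $n-I$.
Counting terms gives $K=f$ or $K=f^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Take $f$ from \eqref{eq:f}. If $\Phi$ is satisfiable, then $G(\zeta)=0$ for
some $\zeta$ with $\zeta^{2N}=1$. Since $2N\mid T$, also $f(\zeta)=0$. As
$\deg f>2N$, the polynomial $f$ is reducible. If $\Phi$ is unsatisfiable,
Lemmas \ref{lem:G}, \ref{lem:torsion} and \ref{lem:recip} exclude case (i) of
Lemma \ref{lem:lj}, and Lemma \ref{lem:unique} excludes case (ii). So $f$ is
irreducible. Degenerate inputs are decided directly and mapped to the
irreducible $X^3+X+1$ or the reducible $X^5+X+1$. \qed

\section{Detection of Common Non-torsion Roots is $\BPP$}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:BPP}
There is a randomized algorithm that, given nonzero sparse
$f_1,\ldots,f_k\in\Z[X]$, decides whether they have a common non-torsion root.
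It runs in time polynomial in the binary input size and errs with probability
at most $1/100$.
\end{theorem}

Suppose there is such a root, of degree $d$. The gap lemma cuts the $f_i$ into
blocks that vanish at this root and whose degrees exceed $d$ by at most a
polynomial factor. These degrees may still be exponential. However, the
conjugates of the root now make up an inverse polynomial fraction of the roots
of a block, so a small random window near the unit circle has a fair chance of
containing one. Inside a window, each block is well approximated by a
polynomial of low degree. We need no root separation bound, because a resultant
shows that few windows contain a false approximate common root.

Zero testing at a random conjugate goes back to Chen--Kao \cite{CK} and
Bl\"omer \cite{Blomer}, and was used for cyclotomic numbers in \cite{BPSW}.
There the conjugates are known explicitly. Here neither the number nor its
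minimal polynomial is available.

\subsection{Parameters and blocks}

Let $\lambda$ be the least power of two such that, for all $i$,
\[
 \lambda\ge128,\qquad \tc(f_i)\le\lambda,\qquad \norm{f_i}_1\le2^\lambda,
 \qquad 3\deg f_i\le2^\lambda.
\]
It is linearly bounded in the input size. We do not optimize exponents, and put
\begin{equation}\label{eq:param}
 R=\lambda^7,\qquad Q=\lambda^{25},\qquad T=Q^2R,\qquad
 \varepsilon=2^{-20\lambda T},\qquad \eta=4^{-T}.
\end{equation}
Let $\mathcal P$ be the set of the first $Q$ primes; each is at most $Q^2$.
By \eqref{eq:voutier}, the minimal polynomial $h$ of a non-torsion number with
$3\deg h\le2^\lambda$ satisfies
\begin{equation}\label{eq:lehmer}
 \log M(h)\ge\lambda^{-3}.
\end{equation}

A \emph{scale} is one of the numbers $\delta=1,2,4,\ldots,2^{\lambda-1}$. Fix a
scale and put $D=\delta\lambda^5$. Cut each $f_i$ wherever two consecutive
exponents differ by more than $\delta\lambda^4$, and divide each piece by its
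lowest power of $X$. Call the resulting polynomials $u_1,\ldots,u_s$ the
\emph{blocks}, and put $u=u_1$. Each block has nonzero constant term, at most
$\lambda$ terms, norm $\norm{u_j}_1\le2^\lambda$, and degree at most
$\min(D,2^\lambda/3)$.

\begin{lemma}\label{lem:blocks}
Every common root of the blocks is a nonzero common root of the $f_i$. Every
common non-torsion root of the $f_i$ of degree $d\le\delta$ is a root of all
the blocks.
\end{lemma}
\begin{proof}
The first assertion is clear. For the second, \eqref{eq:lehmer} gives
$\delta\lambda^4\hgt(\alpha)\ge\lambda>\log\norm{f_i}_1$. Apply
Lemma \ref{lem:gap} at each cut.
\end{proof}

\subsection{Few conjugates give a small value}

\begin{lemma}\label{lem:res}
Let $h\in\Z[X]$ be irreducible of degree $d\ge1$, and let $v\in\Z[X]$ be not
divisible by $h$. The number of roots $\beta$ of $h$ with
$|v(\beta)|\le\ee^{-T}$ is at most
\[
 \frac{d\log\norm v_1+\deg v\cdot\log M(h)}{T}.
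\]
\end{lemma}
\begin{proof}
Let $b$ be this number, and let $a$ be the leading coefficient of $h$. The
resultant $a^{\deg v}\prod_\beta v(\beta)$ is a nonzero integer. Each
$|v(\beta)|$ is at most $\norm v_1\max(1,|\beta|)^{\deg v}$, and this bound is
at least $1$. Hence $1\le\ee^{-bT}\norm v_1^dM(h)^{\deg v}$.
\end{proof}

\subsection{Local estimates in a window}

For $\nu\in\{0,\ldots,D-1\}$, define
\[
 z_\nu(w)=\exp\Bigl(\frac{2\pi\ii\nu+w}{D}\Bigr).
\]
The $\nu$-th \emph{window} is the image of the disc $|w|\le R$. If
$\norm v_1\le2^\lambda$ and $\deg v\le pD$, then
\begin{equation}\label{eq:upper}
 |v(z_\nu(w))|\le\ee^{\lambda+p|w|},\qquad
 \Bigl|\frac{d}{dw}v(z_\nu(w))\Bigr|\le p\,\ee^{\lambda+p|w|}.
\end{equation}
Part (a) below is a crude form of Tijdeman's bound for the zeros of exponential
polynomials \cite{Tijdeman}.

\begin{lemma}\label{lem:local}
Let $\varphi(w)=u(z_\nu(w))$.
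\begin{enumerate}
\item[(a)] The function $\varphi$ has at most $4R$ zeros in $|w|\le R$.
\item[(b)] If $|w_0|\le R$ and $|\varphi(w_0)|\le2\varepsilon$, then $\varphi$
has a zero in $|w-w_0|<\ee^{-4T}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that, for every $w_0$ and every $0<r\le1$,
\begin{equation}\label{eq:lower}
 m:=\max_{|w-w_0|\le r}|\varphi(w)|\ge\ee^{-\lambda^2}r^\lambda.
\end{equation}
Consider the operator $\prod_b\bigl(1-\frac Db\frac d{dw}\bigr)$, where $b$
runs over the positive exponents of $u$. It has order less than $\lambda$ and
sends $\varphi$ to the nonzero integer $u(0)$. Cauchy's inequality gives
$|\varphi^{(j)}(w_0)|\le(\lambda/r)^jm$ for $j<\lambda$. Hence
$1\le m(1+\lambda D/r)^\lambda\le m(2\lambda D/r)^\lambda$. Since
$2\lambda D\le2^\lambda\lambda^6\le\ee^\lambda$, this proves \eqref{eq:lower}.

(a) By \eqref{eq:lower} there is $w_1$ with $|w_1|\le1$ and
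$|\varphi(w_1)|\ge\ee^{-\lambda^2}$. The disc $|w-w_1|\le\ee(R+1)$ lies in
$|w|\le3R$, where $|\varphi|\le\ee^{\lambda+3R}$. By Jensen's formula, the
number of zeros in $|w-w_1|\le R+1$ is at most $\lambda+3R+\lambda^2\le4R$.

(b) Put $r=\ee^{-4T}$, and suppose $\varphi$ has no zero in $|w-w_0|<r$. By
\eqref{eq:upper}, $\psi=2R-\log|\varphi|$ is a positive harmonic function on
this disc. By \eqref{eq:lower}, some $w$ with $|w-w_0|\le r/2$ satisfies
\[
 \psi(w)\le2R+\lambda^2+\lambda(4T+1)\le4\lambda T+3R.
\]
Harnack's inequality gives $\psi(w_0)\le3\psi(w)\le13\lambda T$. Hence
$|\varphi(w_0)|\ge\ee^{-13\lambda T}>2\varepsilon$, a contradiction.
\end{proof}

\subsection{One random trial}

A \emph{trial} at scale $\delta$ has three steps.
\begin{enumerate}
\item Choose $\nu\in\{0,\ldots,D-1\}$ and $p\in\mathcal P$ uniformly and
independently. Both ranges have cardinality a power of two.
\item Compute $U_1,\ldots,U_s,V\in\Q(\ii)[w]$ such that, on $|w|\le R$,
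\[
 |U_j(w)-u_j(z_\nu(w))|\le\varepsilon,\qquad
 |V(w)-u(z_\nu(w)^p)|\le\varepsilon.
\]
\item Report \emph{success} if there is a complex number $w$ with
\begin{equation}\label{eq:test}
 |w|\le R,\qquad |U_j(w)|\le\varepsilon\quad(1\le j\le s),\qquad
 |V(w)|\ge\eta.
\end{equation}
\end{enumerate}
The last condition filters out roots of unity, which are conjugate to most of
their prime powers. The same fact underlies the tests in \cite{BD}.

\begin{lemma}\label{lem:time}
A trial takes polynomial time.
\end{lemma}
\begin{proof}
Each function in step 2 is a sum of at most $\lambda$ terms
$a\,\ee^{2\pi\ii\nu b/D}\ee^{bw/D}$ with $0\le b\le Q^2D$ and
$\sum|a|\le2^\lambda$. On $|w|\le R$ we have $|bw/D|\le T$. Truncating the
series of $\ee^{bw/D}$ at degree $100\lambda T$ thus causes an error of at most
$2^{-100\lambda T}$. The root of unity $\ee^{2\pi\ii\nu b/D}$ is needed only to
polynomially many bits. So the $U_j$ and $V$ are computed in polynomial time.

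After squaring, \eqref{eq:test} is a system of polynomial inequalities with
rational coefficients in the \emph{two} real unknowns $\Re w$ and $\Im w$. For
a fixed number of unknowns, solvability of such a system is decidable in time
polynomial in the number of inequalities, their degrees and the bit length of
their coefficients \cite{Renegar}.
\end{proof}

\begin{proposition}\label{prop:yes}
Suppose the $f_i$ have a common non-torsion root $\alpha$ of degree $d$. At the
scale with $d\le\delta<2d$, a trial succeeds with probability at least
$\lambda^{-13}$.
\end{proposition}
\begin{proof}
Let $h$ be the minimal polynomial of $\alpha$. By Lemma \ref{lem:blocks} it
divides every block. In particular, $\log M(h)\le\lambda$. Note also that
$D<2d\lambda^5$.

The numbers $\alpha^p$, $p\in\mathcal P$, are non-torsion and have distinct
heights, so no two are conjugate. By \eqref{eq:lehmer} and
$\log M(u)\le\lambda$, at most $\lambda^4$ irreducible factors of $u$ have
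non-torsion roots. Hence $u(\alpha^p)\ne0$ for at least $Q-\lambda^4\ge Q/2$
primes $p\in\mathcal P$. Fix one of them.

Apply Lemma \ref{lem:res} with $v=u(X^p)$. The number of roots $\beta$ of $h$
with $|u(\beta^p)|\le\ee^{-T}$ is at most
\[
 \frac{d\lambda+Q^2D\lambda}{T}\le\frac{3d}{\lambda}\le\frac d4.
\]
Next, $\sum_\beta\bigl|\log|\beta|\bigr|\le\log M(h)+\log M(h^*)\le2\lambda$.
So at most $d/4$ roots have $\bigl|\log|\beta|\bigr|>8\lambda/d$.

Each of the remaining roots, of which there are at least $d/2$, equals
$z_\nu(w)$ for some $\nu$ and some $w$ with $|\Im w|\le\pi$ and
$|\Re w|\le8\lambda D/d\le16\lambda^6$. At this point $|w|\le R$,
$|U_j(w)|\le\varepsilon$ and $|V(w)|\ge\ee^{-T}-\varepsilon\ge\eta$. So the
trial with this $\nu$ succeeds. By Lemma \ref{lem:local}(a), these roots give
at least $d/(8R)$ different values of $\nu$. The success probability is at
least
\[
 \frac12\cdot\frac{d}{8RD}\ge\frac1{32\lambda^{12}}\ge\lambda^{-13}.\qedhere
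\]
\end{proof}

\begin{proposition}\label{prop:no}
Suppose the $f_i$ have no common non-torsion root. At every scale, a trial
succeeds with probability at most $\lambda^{-16}$.
\end{proposition}
\begin{proof}
Suppose the trial $(\nu,p)$ succeeds at $w_0$. Then
$|u_j(z_\nu(w_0))|\le2\varepsilon$ for all $j$, and
$|u(z_\nu(w_0)^p)|\ge\eta-\varepsilon$. Lemma \ref{lem:local}(b) gives a root
$\beta=z_\nu(w)$ of $u$ with $|w-w_0|<\ee^{-4T}$. By \eqref{eq:upper}, the
functions $u_j(z_\nu(w))$ and $u(z_\nu(w)^p)$ have derivatives of modulus at
most $\ee^{2T}$ on $|w|\le R+1$. Their values at $w$ and $w_0$ therefore differ
by at most $\ee^{-2T}$. Consequently,
\begin{equation}\label{eq:beta}
 u(\beta)=0,\qquad |u_j(\beta)|\le\ee^{-T}\quad(1\le j\le s),\qquad
 u(\beta^p)\ne0.
\end{equation}
A given $\beta$ equals $z_\nu(w)$ with $|w|\le R+1$ for at most
$(R+1)/\pi+1\le R$ values of $\nu$. We count the possible $\beta$ in two cases.

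\emph{Case 1: some block does not vanish at $\beta$.} For each nonconstant
irreducible factor $h$ of $u$ that fails to divide some block, apply
Lemma \ref{lem:res} to $h$ and one such block. The number of these $\beta$
satisfying \eqref{eq:beta} is at most
\[
 \sum_h\frac{\lambda\deg h+D\log M(h)}T\le\frac{2\lambda D}T.
\]
This case has probability at most $2\lambda R/T=2\lambda^{-49}$.

\emph{Case 2: all blocks vanish at $\beta$.} By Lemma \ref{lem:blocks} and the
hypothesis, $\beta$ is a root of unity. Since $u(\beta^p)\ne0$, the number
$\beta^p$ is not conjugate to $\beta$, so $p$ divides the order of $\beta$. If
this order has $\omega$ distinct prime factors, then
$2^{\omega-1}\le\deg\beta\le2^\lambda/3$, so $\omega\le\lambda$. As $u$ has at
most $D$ roots, at most $DR\lambda$ pairs $(\nu,p)$ arise. This case has
probability at most $R\lambda/Q=\lambda^{-17}$.

The two bounds add up to less than $\lambda^{-16}$.
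\end{proof}

\subsection{Proof of Theorem \ref{thm:BPP} and two consequences}

\begin{proof}[Proof of Theorem \ref{thm:BPP}]
Run $\lambda^{14}$ independent trials at each of the $\lambda$ scales, and
accept if any trial succeeds. By Lemma \ref{lem:time} this takes polynomial
time. If a common non-torsion root exists, Proposition \ref{prop:yes} bounds
the probability of rejection by $\ee^{-\lambda}$. Otherwise,
Proposition \ref{prop:no} bounds the probability of acceptance by
$\lambda\cdot\lambda^{14}\cdot\lambda^{-16}\le1/128$.
\end{proof}

\begin{corollary}\label{cor:gcd}
The set of tuples of nonzero sparse polynomials with a common complex root is
the union of an $\NP$ language and a $\BPP$ language, and so lies in $\MA$. The
same holds for the set of sparse polynomials with a repeated root. On inputs
promised to have no cyclotomic factor, both questions are decidable in
randomized polynomial time.
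\end{corollary}
\begin{proof}
The root $0$ is checked directly, and non-torsion roots are handled by
Theorem \ref{thm:BPP}. A root of unity of degree at most $n$ has order
$m\le2n^2$. Given $m$ in binary, one can test in deterministic polynomial time
whether a sparse polynomial vanishes at $\ee^{2\pi\ii/m}$ \cite{CTV}. So $m$ is
an $\NP$ certificate for a common root of unity. For repeated roots of a
nonconstant $f$, apply this to $(f,f')$.
\end{proof}

The second consequence detects factors of exponential degree, far beyond the
range in which \cite{Lenstra} computes them.

\begin{corollary}\label{cor:small}
There is a randomized polynomial-time algorithm with the following property.
Let $f$ be a sparse polynomial of degree $n\ge1$ with $f(0)\ne0$, and let
$\lambda$ be its parameter as above. With probability at least $99/100$, the
algorithm rejects if $f$ is irreducible, and accepts if $f$ has a non-torsion
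root of degree at most $n/\lambda^5$.
\end{corollary}
\begin{proof}
Write $f=f_0+f_1$ by cutting at the largest gap between consecutive exponents.
This gap exceeds $n/\lambda$. Run Theorem \ref{thm:BPP} on $(f_0,f_1)$. By
\eqref{eq:lehmer} and Lemma \ref{lem:gap}, a non-torsion root of $f$ of degree
at most $n/\lambda^5$ is a root of both parts. If $f$ is irreducible, the parts
have no common root, because $f_0\ne0$ and $\deg f_0<n$.
\end{proof}

\section{Irreducibility of Non-reciprocal Sparse Polynomials is $\coMA$}

We now combine Theorem \ref{thm:BPP} with Ljunggren's criterion.

\begin{theorem}\label{thm:MA}
The complement of $\NRIrr$ is the union of an $\NP$ language and a $\BPP$
language. Hence $\NRIrr\in\coMA$.
\end{theorem}
\begin{proof}
Malformed, constant, reciprocal and imprimitive inputs are recognized in
polynomial time and belong to the complement. If $f(0)=0$, then $f$ is
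irreducible only when $f=\pm X$. For every other input, Lemma \ref{lem:lj}
shows that $f$ is reducible exactly when one of the following holds:
\begin{enumerate}
\item $f$ and $f^*$ vanish at a common root of unity;
\item $KK^*=ff^*$ for some $K\in\Z[X]\setminus\{\pm f,\pm f^*\}$;
\item $f$ and $f^*$ have a common non-torsion root.
\end{enumerate}
Condition 1 is in $\NP$, as in Corollary \ref{cor:gcd}. In condition 2 we have
$\deg K=\deg f$ and $\tc(K)\le\norm K_1\le\wt(K)=\wt(f)\le\norm f_1^2$. Since
the coefficients of $f$ are in unary, $K$ has polynomial size, and it is
verified by sparse multiplication. So condition 2 is in $\NP$. Condition 3 is
in $\BPP$ by Theorem \ref{thm:BPP}. Finally, $\MA$ contains $\NP$ and $\BPP$
and is closed under union.
\end{proof}

\section{Irreducibility of Sparse Polynomials over Integers is $\coSBP$}

It remains to treat arbitrary inputs.

\begin{theorem}\label{thm:SBP}
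$\Irr\in\coSBP\subseteq\coAM\cap\PP$.
\end{theorem}

Counting factors through roots modulo primes is due to Weinberger
\cite{Weinberger}. Koiran \cite{Koiran} combined counts of this kind with the
set-size protocol of Goldwasser and Sipser \cite{GS} to place Hilbert's
Nullstellensatz in $\AM$ under GRH. We follow that pattern. The count used in
\cite{CGHN} differs by a constant factor between the two cases, and its
threshold can be replaced by an explicit number.

\subsection{The modular root count}

For a primitive nonconstant $f$, put
\[
 A_f(Y)=\sum_{\substack{p\le Y\\ p\text{ prime}}}
 \Bigl(\#\{a\in\F_p:f(a)=0\}+\#\{a\in\F_p:f(a)=f'(a)=0\}\Bigr).
\]
Let $\rho(f)$ be the number of distinct irreducible factors of $f$, with each
repeated factor counted twice. Then $\rho(f)=1$ if $f$ is irreducible, and
$\rho(f)\ge2$ otherwise. We quote the following estimate. Its proof uses the
theorem of \cite{CT} that no Dedekind zeta function vanishes in $\Re s>31/32$,
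together with \cite{FSW}.

\begin{proposition}[{\cite[Sections 3.2 and 3.5]{CGHN}}]\label{prop:count}
From a primitive nonconstant sparse $f$ of size $L$, one can compute in
polynomial time an integer $m\ge2560$, with $m=O(L)$, such that
\[
 \Bigl|\frac{A_f(2^m)}{\pi(2^m)}-\rho(f)\Bigr|<\frac14.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:SBP}}

We show that the complement of $\Irr$ satisfies the definition in
Remark \ref{rem:classes} with $c=1/9$. Malformed, constant and imprimitive
inputs are decided in polynomial time, using \cite{AKS} for constants. For them
take $G=1$ and $F\in\{0,2\}$ according to the answer. For all other inputs put
\[
 F(f)=4m\,A_f(2^m),\qquad G(f)=9\cdot2^m.
\]
The function $G$ is computable in polynomial time. The function $F$ is in
$\#\mathsf P$, since primality and modular evaluation of $f$ and $f'$ take
polynomial time.

For $Y\ge17$, Rosser and Schoenfeld \cite{RS} give
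$1<\pi(Y)\log Y/Y<1+3/(2\log Y)$. Since $m\ge2560$, it follows that
$1.44\cdot2^m<m\,\pi(2^m)<1.45\cdot2^m$. Proposition \ref{prop:count} now gives
\begin{align*}
 f\text{ irreducible}&\ \Longrightarrow\
 F(f)<5\cdot1.45\cdot2^m<8\cdot2^m=(1-c)G(f),\\
 f\text{ reducible}&\ \Longrightarrow\
 F(f)>7\cdot1.44\cdot2^m>10\cdot2^m=(1+c)G(f).
\end{align*}
So the complement of $\Irr$ is in $\SBP\subseteq\AM\cap\PP$. As $\PP$ is closed
under complement, the theorem follows. Since $\AM\subseteq\Pi_2^{\mathsf P}$,
this also completes the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion}

Sparse irreducibility over $\Z$ is $\coNP$-hard for $0,1$-polynomials and lies
in $\coAM\cap\PP$ for all inputs. For non-reciprocal inputs with unary
coefficients, only one $\BPP$ test separates it from $\coNP$-completeness. That
test detects common non-torsion roots of arbitrary sparse polynomials. We leave
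open whether it can be derandomized, and whether the $\coMA$ bound extends to
reciprocal polynomials or to binary coefficients. By Corollaries \ref{cor:gcd}
and \ref{cor:small}, such an extension only has to handle squarefree
polynomials whose irreducible factors are all non-cyclotomic and of degree
greater than $n/\lambda^5$.

\begin{thebibliography}{99}
\small
\bibitem{AKS} M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P.
\emph{Ann. of Math.} 160 (2004).
\bibitem{ALS} F. Amoroso, L. Leroux, M. Sombra. Overdetermined systems of
sparse polynomial equations. \emph{Found. Comput. Math.} 15 (2015).
\bibitem{BPSW} N. Balaji, S. Perifel, M. Shirmohammadi, J. Worrell. Cyclotomic
identity testing and applications. \emph{ISSAC} 2021.
\bibitem{Blomer} J. Bl\"omer. A probabilistic zero-test for expressions
involving roots of rational numbers. \emph{ESA} 1998.
\bibitem{BGM} E. B\"ohler, C. Gla{\ss}er, D. Meister. Error-bounded
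probabilistic computations between MA and AM. \emph{J. Comput. System Sci.} 72
(2006).
\bibitem{BHZ} R. Boppana, J. H{\aa}stad, S. Zachos. Does co-NP have short
interactive proofs? \emph{Inform. Process. Lett.} 25 (1987).
\bibitem{BD} R. Bradford, J. Davenport. Effective tests for cyclotomic
polynomials. \emph{ISSAC} 1988.
\bibitem{CGHN} Y. Cao, X.-S. Gao, Q.-L. Huang, J. Nie. Irreducibility testing
of sparse polynomials over integers is NP-hard and probabilistic polynomial
time. arXiv:2610.37179 (2026).
\bibitem{CK} Z.-Z. Chen, M.-Y. Kao. Reducing randomness via irrational numbers.
\emph{SIAM J. Comput.} 29 (2000).
\bibitem{CTV} Q. Cheng, S. Tarasov, M. Vyalyi. Efficient algorithms for sparse
cyclotomic integer zero testing. \emph{Theory Comput. Syst.} 46 (2010).
\bibitem{CT} Cureton and Thorner. Preprint (2026), Theorem 1.1, as quoted in
\cite[Section 3.1]{CGHN}.
\bibitem{Filaseta} M. Filaseta. On the factorization of polynomials with small
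Euclidean norm. In \emph{Number Theory in Progress}, de Gruyter, 1999.
\bibitem{FGS} M. Filaseta, A. Granville, A. Schinzel. Irreducibility and
greatest common divisor algorithms for sparse polynomials. In \emph{Number
Theory and Polynomials}, Cambridge Univ. Press, 2008.
\bibitem{FK} M. Filaseta, A. Kalogirou. On the irreducibility of the
non-cyclotomic part of most 0,1-polynomials with few terms. arXiv:2508.12242
(2025).
\bibitem{FSW} Frei, Sofos and Widmer. Preprint (2026), Theorem 1.1, as quoted
in \cite[Section 3.1]{CGHN}.
\bibitem{GS} S. Goldwasser, M. Sipser. Private coins versus public coins in
interactive proof systems. \emph{STOC} 1986.
\bibitem{KS} M. Karpinski, I. Shparlinski. On the computational hardness of
testing square-freeness of sparse polynomials. \emph{AAECC} 1999.
\bibitem{Koiran} P. Koiran. Hilbert's Nullstellensatz is in the polynomial
hierarchy. \emph{J. Complexity} 12 (1996).
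\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz. Factoring polynomials
with rational coefficients. \emph{Math. Ann.} 261 (1982).
\bibitem{Lenstra} H. W. Lenstra. Finding small degree factors of lacunary
polynomials. In \emph{Number Theory in Progress}, de Gruyter, 1999.
\bibitem{Ljunggren} W. Ljunggren. On the irreducibility of certain trinomials
and quadrinomials. \emph{Math. Scand.} 8 (1960).
\bibitem{Mann} H. B. Mann. On linear relations between roots of unity.
\emph{Mathematika} 12 (1965).
\bibitem{MV} P. B. Miltersen, N. V. Vinodchandran. Derandomizing Arthur--Merlin
games using hitting sets. \emph{Comput. Complexity} 14 (2005).
\bibitem{Plaisted} D. Plaisted. New NP-hard and NP-complete polynomial and
integer divisibility problems. \emph{Theoret. Comput. Sci.} 31 (1984).
\bibitem{Renegar} J. Renegar. On the computational complexity and geometry of
the first-order theory of the reals, Part I. \emph{J. Symbolic Comput.} 13
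(1992).
\bibitem{RS} J. B. Rosser, L. Schoenfeld. Approximate formulas for some
functions of prime numbers. \emph{Illinois J. Math.} 6 (1962).
\bibitem{Tijdeman} R. Tijdeman. On the number of zeros of general exponential
polynomials. \emph{Indag. Math.} 33 (1971).
\bibitem{Voutier} P. Voutier. An effective lower bound for the height of
algebraic numbers. \emph{Acta Arith.} 74 (1996).
\bibitem{Weinberger} P. Weinberger. Finding the number of factors of a
polynomial. \emph{J. Algorithms} 5 (1984).
\end{thebibliography}
\end{document}
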